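# Reflection phase shifts of Bogoliubov waves determine the barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bogoliubov wave that bounces off the edge of a one-dimensional condensate is characterised by one phase shift per energy. We prove that this function, known on any interval of energies, determines the confining potential. The result covers a hard wall followed by any repulsive profile of finite range, and soft walls whose tail is a sum of evanescent waves. No information on the closed channel or the condensate profile is needed. We also decouple the particle and hole amplitudes exactly. As applications, we find the bounce position of long-wavelength phonons and show that none of these barriers reflects without dispersion.

---

An elementary excitation that runs into the edge of a Bose–Einstein condensate returns with a phase shift $\delta(E)$. Far from the edge, this is the only trace of the encounter. It is produced jointly by the confining potential and by the inhomogeneous condensate, and one may ask how much of either can be read off from it.

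Henkel (2025) computed $\delta$ for four model potentials, using numerics and an approximate decoupling of the Bogoliubov equations due to Diallo and Henkel (2015). Three of the models have a flat bottom: a hard wall, a "quarter pipe" and an exponential barrier. He found that each reflects dispersively and that their phase shifts differ. Here these observations become theorems for an infinite-dimensional class of barriers that contains all three. Different barriers never share a phase shift, even on a short interval of energies, and none is free of dispersion. The fourth model, the linear potential, has no flat bottom and is not treated.

For a single Schrödinger equation without bound states, such uniqueness is classical (Levinson 1949). The Bogoliubov problem has two channels, one of which is closed at every energy, whereas inversion schemes for coupled channels start from the full scattering matrix (Cox 1964; Baye et al. 2014). We recover the missing matrix elements by analytic continuation, following Le Couteur (1960) and Newton (1961). Two barriers are then compared by the method of spectral mappings (Yurko 2002), with a Phragmén–Lindelöf argument like that of Bennewitz (2001).

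These tools do not settle the problem. The continuation leaves a sign open. Moreover, because the condensate heals exponentially, the Jost solutions have poles even for a potential of finite range. This leaves room for a Darboux transformation, rational in the energy, of the kind that produces phase-equivalent potentials (Bargmann 1949). The main new step is to exclude it, using the Gross–Pitaevskii equation and the vanishing of the density at the wall. We know of no earlier uniqueness result for this problem.

Section 1 states the model and the theorem, and Section 2 contains the proof. Applications follow in Section 3. Constructions and estimates are collected in the Appendices.

## 1. Model

### 1.1 Overview

We use units in which the kinetic energy is $-d^2/dz^2$ and the chemical potential is $\mu=1/2$. The inverse healing length is then $\kappa=1/2$, and the coupling constant is absorbed into the condensate amplitude. Barriers are compared at the same $\mu$.

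A *barrier* is a measurable potential $V\ge0$ on $(w,\infty)$, bounded on bounded sets, of one of two types.

* **Hard wall.** The position $w$ is finite and carries a Dirichlet condition, and $V=0$ for large $z$.
* **Soft wall.** Here $w=-\infty$. As $z\to-\infty$, $V$ tends to infinity at most exponentially fast. For large $z$, $V$ is a finite, possibly empty, sum $\sum_jA_je^{-\gamma_jz}$ with arbitrary rates $\gamma_j>0$.

No smoothness or monotonicity is required. A tilde will mark a second barrier.

**Theorem.** *Suppose that two barriers have the same phase shift, modulo $\pi$, on a set of energies with an accumulation point in $(0,\infty)$. Then $w=\tilde w$, $V=\tilde V$ almost everywhere, and the condensates coincide.*

In particular, the law $\tan\delta=2\kappa/k$ of the bare hard wall is produced by no other barrier.

### 1.2 Basic equations

The condensate $\phi>0$, with density $n=\phi^2$, vanishes at the wall and satisfies

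$$\phi''=(U-n)\phi,\qquad U=V-\tfrac12+2n,\qquad n(\infty)=\tfrac12 .\tag{1}$$

The strong maximum principle gives $n<1/2$. The Bogoliubov amplitudes $y=(u,v)^T$ obey

$$y''=(M-E\sigma_3)y,\qquad M=U+n\sigma_1 ,\tag{2}$$

with Pauli matrices $\sigma_i$. For $a=(u-v)/\sqrt2$ and $b=(u+v)/\sqrt2$, this reads

$$H_1a=Eb,\qquad H_3b=Ea,\qquad H_{1,3}=-\frac{d^2}{dz^2}+U\mp n .\tag{3}$$

Since $H_1\phi=0$, we have $H_1\ge0$ and $H_3=H_1+2n>0$.

The bracket $[y_1,y_2]=y_1^Ty_2'-y_1'^Ty_2$ of two solutions is constant. A solution is *regular* if it vanishes at the wall. Regular solutions form a plane $\mathcal R$ on which the bracket vanishes. We collect a basis of $\mathcal R$, locally analytic in $E$, into a $2\times2$ matrix $\Psi$ (Appendix A.2).

In the bulk, solutions behave as $e^{-rz}$ with $r^4-r^2=E^2$. The four roots are $\pm p,\pm q$, where $p^2+q^2=1$. For $E>0$ we take $p=-ik$ and $q=\sqrt{1+k^2}$, so that $E=kq$. The bounded regular solution then approaches a constant vector times $\sin(kz+\delta)$, which defines $\delta$.

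### 1.3 Exact solutions

Wherever the tail of $V$ vanishes, the condensate is a piece of a dark soliton:

$$\phi=\frac{\tau}{\sqrt2},\qquad \tau=\frac{1-ce^{-z}}{1+ce^{-z}},\qquad h:=\tau'=\tfrac12(1-\tau^2).\tag{4}$$

Here $c>0$ because $n<1/2$. Substitution into (3) confirms the known modes (Kovrizhin 2001), which we denote by $\hat J(r)$:

$$(a,\;b/E)=e^{-rz}\big(\,r(1-r^2)(r+\tau),\;\; r(r+\tau)-h\,\big).\tag{5}$$

## 2. Analysis

### 2.1 Open and closed channels

Each root $r$ has a Jost solution $J(r)$, constructed in Appendix A.1, with

$$(a,b)=e^{-rz}\big[(1-r^2,\,E)+O(e^{-\varepsilon z})\big],\qquad z\to\infty,\tag{6}$$

for some $\varepsilon>0$. The pair $(a,b/E)$ is a meromorphic function of $r$ alone. Poles occur only where $r+\nu$ is another root, with $\nu>0$ a sum of the rates $\gamma_j$ and $1$. The only nonzero brackets between Jost solutions are

$$[J(r),J(-r)]=2r(1-r^2)(1-2r^2).\tag{7}$$

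For $\operatorname{Im}E\ge0$ we choose $pq=-iE$ and $p+q=\sqrt{1-2iE}$, so that $\operatorname{Re}p,\operatorname{Re}q\ge0$. A pole of $J(p)$ or $J(q)$ then requires $p-q$ to be real. This confines it to the segment $\mathcal I=i[-\frac12,\frac12]$ of the energy plane. Put

$$Y=\big(J(p),J(q)\big),\qquad m=Y'Y^{-1},\qquad F=\det(\Psi'-m\Psi).\tag{8}$$

The matrix $m$ is symmetric. On any compact part of the closed upper half-plane, it is analytic in $E$ once $z$ is large enough (Appendix A.1).

**Lemma 1.** *No nonzero regular solution is square integrable, for any complex $E$. The only zero of $F$ in $\operatorname{Im}E\ge0$ is a simple one at $E=0$.*

*Proof.* A square-integrable regular solution satisfies
$$\langle a,H_1a\rangle+\langle b,H_3b\rangle=E\langle y,\sigma_3y\rangle .$$
For non-real $E$ both sides vanish, so $b=0$ and then $a=0$. At $E=0$, the only regular zero mode of $H_1$ is $\phi$, which is not square integrable, and $H_3>0$.

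Let $E>0$; negative energies follow by exchanging $u$ and $v$. If a combination $y$ of $J(p)$ and $J(q)$ is regular, then $[y,\bar y]=0$. By (7), $y$ is a multiple of $J(q)$. For that solution, $\alpha=-a/\phi$ and $\beta=b/\phi$ satisfy

$$(n\alpha')'=En\beta,\qquad (n\beta')'=2n^2\beta+En\alpha .\tag{9}$$

At large $z$, both functions are positive and decreasing, by (6). Equation (9) propagates these signs to the left, as in the sign lemmas of Leighton and Nehari (1958). Hence $n\alpha'=a\phi'-a'\phi$ stays below a negative constant. For a regular solution it would vanish at the wall.

The zero at $E=0$ is computed in Appendix A.3. ∎

### 2.2 Exact decoupling

The last argument shows that the evanescent solution $J(q)$ has no node for $E>0$. It can therefore replace the adiabatic eigenvector of Diallo and Henkel (2015). Write
$$J(q)=\varrho\,e_2,\qquad e_1=(\cos\tfrac\theta2,-\sin\tfrac\theta2)^T,\qquad e_2=(\sin\tfrac\theta2,\cos\tfrac\theta2)^T ,$$
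and expand the bounded regular solution as $y=\xi e_1+fe_2$.

This solution contains no $J(-q)$, so $[J(q),y]=0$. In components, $\varrho f'-\varrho'f=\theta'\varrho\,\xi$. With $\mathcal U_{ij}=e_i^T(M-E\sigma_3)e_j$, the $e_1$ components of (2) for $y$ and $J(q)$ are

$$\xi''-\tfrac14\theta'^2\xi+\theta'f'+\tfrac12\theta''f=\mathcal U_{11}\xi+\mathcal U_{12}f,\qquad \theta'\varrho'+\tfrac12\theta''\varrho=\mathcal U_{12}\varrho .$$

Eliminating $\mathcal U_{12}$ removes $f$ altogether:

$$-\xi''+\big[U-E\cos\theta-n\sin\theta-\tfrac34\theta'^2\big]\xi=0 .\tag{10}$$

The function $\xi$ vanishes at the wall and is asymptotically proportional to $\sin(kz+\delta)$. The adiabatic equation has $\tan\theta=n/E$, the geometric potential $+\theta'^2/4$, and a neglected source term. Equation (10) involves no approximation.

### 2.3 Continuation of the phase shift

For generic energies, $\mathcal R$ has the basis

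$$\begin{aligned}\psi_p&=J(-p)-S(p,q)\,J(p)-T(p,q)\,J(q),\\ \psi_q&=J(-q)-T(q,p)\,J(p)-S(q,p)\,J(q).\end{aligned}\tag{11}$$

By Cramer's rule the coefficients are meromorphic, and they do not depend on the sign of $E$. They are thus functions on the connected complex curve $p^2+q^2=1$. At physical energies, $S=e^{2i\delta}$. The hypothesis of the theorem therefore gives $S=\tilde S$ on the whole curve.

The condition $[\psi_p,\psi_q]=0$ yields $T(q,p)=-(p/q)\,T(p,q)$. Eliminating $J(q)$ from (11) gives
$$S(p,-q)=S(p,q)-T(p,q)T(q,p)/S(q,p).$$
Hence we obtain a relation of the Le Couteur–Newton type:

$$T(p,q)^2=\frac qp\,S(q,p)\big[S(p,-q)-S(p,q)\big].\tag{12}$$

It follows that $\tilde T=sT$ with a constant sign $s=\pm1$.

### 2.4 Comparison of two barriers

Define a linear map $P$ between the two solution spaces by

$$P\tilde J(\pm p)=J(\pm p),\qquad P\tilde J(\pm q)=sJ(\pm q).\tag{13}$$

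It preserves the bracket and, by (11), maps $\tilde{\mathcal R}$ onto $\mathcal R$. We represent it as a $4\times4$ matrix acting on the data $(y,y')$ at the point $z$. Put

$$Q=P\quad(s=1),\qquad Q=\frac{q^2-p^2}{2E}\,P\quad(s=-1).\tag{14}$$

Then $Q$ is unchanged under $p\to-p$, $q\to-q$ and $p\leftrightarrow q$. It is therefore a single-valued meromorphic function of $E$. It satisfies $Q(\bar E)=\overline{Q(E)}$, $Q(-E)=s\,\sigma_1Q(E)\sigma_1$, and

$$Q'=\mathcal AQ-Q\tilde{\mathcal A},\qquad \mathcal A=\begin{pmatrix}0&1\\M-E\sigma_3&0\end{pmatrix}.\tag{15}$$

By (6), $Q$ converges exponentially as $z\to\infty$, locally uniformly outside a discrete set of energies. The limit acts on both $y$ and $y'$ as $1$ if $s=1$, and as $\sigma_3-\sigma_1/2E$ if $s=-1$.

**Lemma 2.** *For $z\ge\max(w,\tilde w)$, $Q$ is rational in $E$, with poles only on $\mathcal I$. Its denominator and a bound on its degree can be chosen independently of $z$. With $\Sigma=\operatorname{diag}(1,s)$, its $2\times2$ blocks have the large-$E$ expansions*

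$$Q_{jj}=\Sigma+\frac{X_j}{E}+\dots,\qquad Q_{12}=\frac BE+\dots,\qquad Q_{21}=-B\sigma_3+O(E^{-1}),\tag{16}$$

*and*

$$U-\tilde U=2(X_1-X_2)_{uu}.\tag{17}$$

*Proof.* Let $\operatorname{Im}E\ge0$, and define
$$K=Y\Sigma\tilde Y^{-1},\qquad G=\Psi(\Psi'-m\Psi)^{-1}.$$
Decaying solutions have data $(x,mx)$, and $P$ acts on them by $x=K\tilde x$. Regular solutions have data $(Gf,f+mGf)$. The bracket of these two is $x^Tf$, so $P$ acts on regular solutions by $f=K^{-T}\tilde f$. Therefore

$$P=\begin{pmatrix}1&0\\m&1\end{pmatrix}\begin{pmatrix}1&G\\0&1\end{pmatrix}\begin{pmatrix}K&0\\0&K^{-T}\end{pmatrix}\begin{pmatrix}1&-\tilde G\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\tilde m&1\end{pmatrix}.\tag{18}$$

Together with Lemma 1, this excludes poles off $\mathcal I$ for large $z$. The poles do not depend on $z$, because the transfer matrices of (2) are entire and invertible.

*Rationality.* At a fixed point $z=R$ far in the tail, Appendix B bounds (18) by $C|E|^N/|\operatorname{Im}E|^2$ for large $|E|$. Averaging the subharmonic function $\log\|Q\|$ over unit discs removes the factor $|\operatorname{Im}E|^{-2}$. Thus $Q(R)$ is rational.

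At any other $z$, $Q$ times this denominator is entire of order at most $1/2$, like the transfer matrices. On the imaginary axis it is polynomially bounded, with an exponent independent of $z$, again by Appendix B. By the Phragmén–Lindelöf principle, an entire function of order less than one that is polynomially bounded on a line is a polynomial.

*Expansion.* Put $E=t^2$ and rescale $y'$ by $1/t$. Equation (15) becomes
$$\hat Q'=t\,(\mathcal A_0\hat Q-\hat Q\mathcal A_0)+O(1/t)\,\hat Q,\qquad \mathcal A_0=\begin{pmatrix}0&1\\-\sigma_3&0\end{pmatrix}.$$
The coefficient of the highest power of $t$ in $\hat Q$ commutes with $\mathcal A_0$, and its derivative is a commutator with $\mathcal A_0$. Since $\mathcal A_0$ is diagonalisable, that derivative vanishes. The leading term therefore equals its limit at $z=\infty$, which is $\Sigma$. This gives the orders in (16).

The blocks $11$, $12$ and $21$ of (15) now yield, in turn, the leading term of $Q_{21}$, the relation $B'=X_2-X_1$, and
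$$-B'\sigma_3=M\Sigma-\Sigma\tilde M-\sigma_3X_1+X_2\sigma_3 .$$
The $uu$ entry of the last equation is (17). ∎

The two walls must be at the same place. Suppose that $w>\tilde w$. At $z=w$, every regular solution of the second barrier then satisfies $Q_{11}\tilde y+Q_{12}\tilde y'=0$. For $E=i\eta$ with $\eta\to\infty$, (16) gives $|\tilde y|\le C|\tilde y'|/\eta$. This contradicts estimate (B.3). Hence $w=\tilde w$, and the barriers are of the same type.

We write $Q^\sharp$ for the matrix (14) with the two barriers exchanged. Lemma 2 applies to it as well.

### 2.5 Hard walls

We first show that $S$ fixes the soliton parameter $c$. Use the variables $(a,b/E)$, in which $\Psi$ can be chosen analytic in $E^2=-p^2q^2$. For $p\to0$ and $q\to1$, equation (5) gives

$$\begin{aligned}\hat J(p)&=-(0,h)+p\,(\tau,*)+p^2(1-z\tau,*)+O(p^3),\\ d_+:=c\,\hat J(q)&=(0,h)+p^2(1-\tau,*)+O(p^4),\\ d_-:=\hat J(-q)/c&=(0,h)+p^2(1+\tau,*)+O(p^4),\end{aligned}$$

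where $*$ marks entries that are not needed.

Consider the linear forms $y\mapsto\det(\Psi,y,d_\pm)$ on the data at a fixed point of the tail. At $p=0$, the two regular solutions and the decaying solution $(0,h)$ are independent, and all three have $a\propto\tau$. Both forms thus equal $C_0(\tau a'-\tau'a)+O(p^2)$, with the same $C_0\ne0$. Evaluating them on $\hat J(p)+d_\pm$ gives

$$\det(\Psi,\hat J(p),d_\pm)=-C_0\,p^2(\tau^2+2h)+O(p^3)=-C_0\,p^2+O(p^3).$$

Now $J(r)=\hat J(r)/[r(r+1)]$, and by (11),
$$S(q,p)=\frac{\det(\Psi,J(p),J(-q))}{\det(\Psi,J(p),J(q))}.$$
Hence

$$c^2=\lim_{p\to0,\;q\to1}\frac{q-1}{q+1}\,S(q,p).\tag{19}$$

As $c$ and $\tilde c$ are positive, they are equal. The two problems therefore coincide for $z\ge R$, and there $Q=Q^\sharp$.

It remains to continue this equality towards the wall, for either sign $s$. The difference $D=Q-Q^\sharp$ obeys

$$D'=\mathcal AD-D\tilde{\mathcal A}+(\mathcal A-\tilde{\mathcal A})Q^\sharp+Q^\sharp(\mathcal A-\tilde{\mathcal A}).\tag{20}$$

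By Lemma 2, $D$ lies in a fixed finite-dimensional space of rational functions. Its values at finitely many energies define a norm $\|D\|$ on that space. Subtracting (17) for $Q^\sharp$ from (17) for $Q$ expresses $U-\tilde U$ as a linear functional of $D$, so that $|U-\tilde U|\le C\|D\|$.

With (1) and (20), we find on compact intervals

$$\|D'\|+|(\phi-\tilde\phi)''|\le C\big(\|D\|+|\phi-\tilde\phi|\big).$$

The quantities $D$, $\phi-\tilde\phi$ and $\phi'-\tilde\phi'$ vanish at $z=R$. By Gronwall's inequality they vanish everywhere. Thus $U=\tilde U$ and $V=\tilde V$, which proves the theorem for hard walls.

### 2.6 Soft walls

An evanescent tail can produce further poles on $\mathcal I$. We remove them by looking deep under the barrier, where particles and holes decouple.

As $z\to-\infty$, call a function *tame* if it is $O(e^{C|z|})$ for some $C$. Call it *negligible* if it is $O(e^{-C|z|})$ for every $C$. The potentials are tame, and the densities are negligible (Appendix A.2).

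**Step 1: $Q$ is tame.** Appendix B bounds $Q(z,i\eta)$ by a fixed power of $\eta$, uniformly in $z$, for $\eta$ above a tame threshold $\eta_0(z)$. Interpolation on $[\eta_0,2\eta_0]$ shows that the coefficients of the numerator of $Q$ are tame. By (15), so are their derivatives.

**Step 2: the mixing of $u$ and $v$ is negligible.** Let $\begin{pmatrix}x_1&x_2\\x_3&x_4\end{pmatrix}$ be the block of the numerator of $Q$ that maps $(\tilde v,\tilde v')$ to $(u,u')$. Up to negligible terms, (15) reads

$$\begin{aligned}x_1'&=x_3-(\tilde U+E)x_2,& x_2'&=x_4-x_1,\\ x_3'&=(U-E)x_1-(\tilde U+E)x_4,& x_4'&=(U-E)x_2-x_3 .\end{aligned}\tag{21}$$

We use an elementary fact. A function with tame derivative is negligible if its integrals over all subintervals of $[z-1,z]$ are negligible. To see this, average it over an interval of exponentially small length.

Suppose that the coefficients of $E^l$ in all $x_i$ are negligible for $l>j$. This holds when $j$ is the degree. Applying the fact to (21), we obtain successively:

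* from the order $E^{j+1}$ of the equations for $x_1'$ and $x_3'$, the $E^j$ coefficients of $x_2$ and $x_1+x_4$ are negligible;
* from the order $E^j$ of the equation for $x_2'$, so is that of $x_4-x_1$;
* from $(x_1-x_4)'=2x_3-(U+\tilde U)x_2$, so is that of $x_3$.

By downward induction the whole block is negligible. The opposite block follows from $E\to-E$.

**Step 3: $Q$ has equal orders on the two regular directions.** By Appendix A.2, for bounded $E$ we may take $\Psi=\phi Z$, with $Z$ and $Z^{-1}$ tame and analytic in $E$. The matrix $\Psi'\Psi^{-1}$ is tame, with negligible off-diagonal entries.

On regular solutions, $Q$ acts as $\tilde\Psi\mapsto\Psi\,\Theta(E)$, where $\Theta$ is a meromorphic $2\times2$ matrix independent of $z$. Thus

$$W:=Q_{11}+Q_{12}\tilde\Psi'\tilde\Psi^{-1}=\frac{\phi}{\tilde\phi}\,Z\,\Theta\,\tilde Z^{-1}.\tag{22}$$

Away from poles, $W$ is tame and has negligible off-diagonal entries. The corresponding identity for $Q^\sharp$, at one generic energy, shows that $\tilde\phi/\phi$ is tame.

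Fix an imaginary energy $E_*$, possibly zero. Let $\Theta_0$ and $W_0$ be the leading Laurent coefficients of $\Theta$ and $W$ there. Then:

* $1/\|W_0\|$ is tame, by (22);
* the off-diagonal entries of $W_0$ are negligible, by Cauchy's formula;
* its diagonal entries have equal modulus, by the symmetries $E\to\bar E$ and $E\to-E$.

So $W_0$ is invertible for sufficiently negative $z$, and hence $\Theta_0$ is invertible. This proves

$$\operatorname{ord}_{E_*}\det\Theta=2\operatorname{ord}_{E_*}\Theta .\tag{23}$$

**Step 4: the sign is $s=1$.** The relation $f=K^{-T}\tilde f$ shows that $P$, restricted to regular solutions, has determinant $\tilde F/(F\det K)$. Here, for large $z$,

$$\det K=s\,\exp\Big(-\int_z^\infty\operatorname{tr}(m-\tilde m)\,dz'\Big)$$

is analytic and nonzero. By Lemma 1, $\tilde F/(F\det K)$ is finite and nonzero on the closed upper half-plane, including $E=0$.

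If $s=-1$, then $\det\Theta$ contains the additional factor
$$\frac{(q^2-p^2)^2}{4E^2}=1+\frac1{4E^2}.$$
Its simple zero at $E=i/2$ contradicts (23). Therefore $s=1$, and (23) shows that $\Theta$ is analytic and invertible on $\mathcal I$.

**Step 5: $P$ has no poles.** Suppose that $P$ has a pole at $E_*\in\mathcal I$, with leading coefficient $P_*(z)$. This coefficient maps solutions to solutions. It annihilates $\tilde{\mathcal R}$, since $\Theta$ is analytic.

For regular $\psi$, the bracket $[\psi,P\tilde y]=[P^{-1}\psi,\tilde y]$ has no pole, since $\Theta^{-1}$ is analytic. So the range of $P_*$ has zero bracket with $\mathcal R$, which means that it lies in $\mathcal R$. Moreover $P_*(z)=O(e^{-\varepsilon z})$ as $z\to\infty$, because $P\to1$ exponentially on a small circle around $E_*$.

The plane $\tilde{\mathcal R}$ has a complement consisting of solutions that grow at most linearly as $z\to\infty$. For $E_*\ne0$, take the decaying solutions. For $E_*=0$, take the linearly growing zero mode of $\tilde H_1$ and the decaying zero mode of $\tilde H_3$. Their images under $P_*$ are regular and square integrable, so they vanish by Lemma 1. Thus $P_*=0$, a contradiction.

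Hence $P$ is a polynomial in $E$, and (16) forces $P=1$. Equation (15) then gives $M=\tilde M$, that is, $n=\tilde n$ and $V=\tilde V$. This completes the proof of the theorem. ∎

## 3. Applications

### 3.1 Bounce position of phonons

A wave packet appears to bounce at the position $-d\delta/dk$. Henkel (2025) estimated it, for the exponential barrier, by the turning point of the adiabatic potential. For every barrier, its exact low-energy value follows from

$$\delta=\frac\pi2-kz_B+O(k^3),\qquad z_B=\lim_{z\to\infty}\Big[z-\int_w^z\frac{\partial n}{\partial\mu}\,dz'\Big].\tag{24}$$

Here $\partial n/\partial\mu=2\phi b_0$ is the static response of the density, with $b_0$ the bounded regular solution of $H_3b_0=\phi$.

To derive (24), we expand around the condensate mode, as in the theory of anomalous tunnelling (Kato et al. 2008). The solution $J(q)/E$ is analytic at $E=0$, where it reduces to the decaying zero mode of $H_3$. The condition $[J(q)/E,y]=0$ therefore selects a regular solution that is analytic in $E$. It can be normalised so that $a=\phi+O(E^2)$ is even in $E$ and $b=Eb_0+O(E^3)$ is odd.

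Because $M$ converges exponentially,
$$a=A_c\cos kz+A_s\frac{\sin kz}{k}+O(e^{-\varepsilon z})$$
uniformly for small $E$. The coefficients are analytic in $k^2$, with $A_c(0)=1/\sqrt2$ and $A_s(0)=0$. Hence $a$ is asymptotically proportional to $\cos k(z-\zeta)$, with $\zeta=z_B+O(k^2)$ for some $z_B$.

Equation (3) gives $\phi a'-\phi'a=-E\int_w^z\phi b\,dz'$. At order $E^2\simeq k^2$ and large $z$, this becomes $\frac12(z-z_B)=\int_w^z\phi b_0\,dz'$, which is (24). For the bare hard wall at $w=0$ one finds $z_B=1/2\kappa$, in agreement with $\tan\delta=2\kappa/k$.

### 3.2 Every barrier is dispersive

We claim that the bounce position is not constant on any energy interval. Otherwise, analyticity and (24) would give $\delta=\pi/2-kz_B$ for all $k$. This is the phase shift of a homogeneous condensate on $(z_B,\infty)$ with the Neumann condition $\tilde y'(z_B)=0$.

Lemmas 1 and 2 hold for that reference problem with the same proofs. Take $E=i\eta$ with $\eta\to\infty$.

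* If $z_B>w$, then (16) gives $|y'|\le C|y|$ at $z_B$ for regular solutions of the barrier. This contradicts (B.3).
* If $z_B\le w$, then (16) gives $|\tilde y|\le C|\tilde y'|/\eta$ at $w$. The explicit Neumann solutions instead satisfy $|\tilde y'|\le C\sqrt\eta\,|\tilde y|$.

Both cases are impossible, which proves the claim.

## 4. Conclusion

The reflection phase shift encodes the whole edge of the condensate: the position and type of the wall, the potential, and the density profile. The closed channel leaves no ambiguity, because the only transformations it would allow are rational in the energy and are excluded by the structure of the condensate.

The theorem asserts uniqueness only. It relies on analytic continuation and gives no stability estimate for noisy data. We have not settled the case of a hard wall combined with an evanescent tail, or that of general short-range tails.

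## Appendix A. Jost solutions and regular solutions

### A.1 The tail

Adjoin the variables $e^{-\gamma_jz}$ to (1). The result is an analytic autonomous system with a hyperbolic fixed point, and the condensate lies on its stable manifold. The eigenvalues on this manifold are $-\gamma_j$ and $-1$.

By the Poincaré–Dulac theorem (Arnold 1988), an analytic flow whose eigenvalues lie in an open half-plane is analytically conjugate to its resonant polynomial normal form. Here the only possible resonances are sums of the $\gamma_j$ equal to $1$. So $\phi$ is a convergent power series in the $e^{-\gamma_jz}$ and one further variable $(c_0+c_1z)e^{-z}$. For large $R$, in the sector $|\arg(z-R)|\le\pi/3$,
$$M=M_\infty+\sum_{\nu>0}M_\nu(z)e^{-\nu z},\qquad M_\infty=\tfrac12(1+\sigma_1),$$
with polynomials $M_\nu$. The exponents $\nu$ form a discrete set.

Insert $e^{-rz}\sum_{\nu\ge0}y_\nu(z)e^{-\nu z}$ into (2), with $y_0$ given by (6). The polynomials $y_\nu$ are determined recursively unless $r+\nu$ is a root. In the variables $(a,b/E)$, they are rational in $r$.

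For $r$ in a bounded set, truncate the series at an exponent larger than $2\max(|p|,|q|)$. The remainder solves a convergent Volterra equation along horizontal rays to $+\infty$. This defines $J(r)$ as a meromorphic function of $r$. It also proves (6) and its derivative throughout the sector, locally uniformly away from poles. Equation (7) follows by taking the constant term in the expansion of the bracket.

Finally, let $\Lambda=(M_\infty-E\sigma_3+pq)/(p+q)$, which has eigenvalues $p$ and $q$ and is analytic in $E$. The Riccati equation for $m$ is solved by $m=-\Lambda+\Xi$, where

$$\Xi(z)=-\int_z^\infty e^{-\Lambda(z'-z)}\big(M-M_\infty-\Xi^2\big)(z')\,e^{-\Lambda(z'-z)}\,dz' .$$

For large $z$, this is a contraction on functions of order $e^{-\varepsilon z}$. That remains true in a neighbourhood of any compact part of $\operatorname{Im}E\ge0$. So $m$ is analytic there and tends exponentially to $-\Lambda$. It equals $Y'Y^{-1}$, because for $\operatorname{Im}E>0$ both describe the decaying solutions.

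### A.2 The wall

At a hard wall, take $\Psi(w)=0$ and $\Psi'(w)=1$.

At a soft wall, $\ell=\phi'/\phi$ satisfies $\ell'=V-\frac12+n-\ell^2$. Comparison with constant potentials shows that $\ell$ is tame. Since $\phi$ is bounded, it also shows that for every $L$ we have $\ell\ge L$ to the left of some point $z_L$. Thus $n$ is negligible.

Write $\Psi=\phi Z$ and $Z'=\rho Z$. Equation (2) holds if

$$\rho(z)=\int_{-\infty}^z\frac{n(z')}{n(z)}\big(n+n\sigma_1-E\sigma_3-\rho^2\big)(z')\,dz' .$$

The weight is at most $e^{-2L(z-z')}$. For bounded $E$ and large $L$, the equation is a contraction on the ball $\|\rho\|\le1$ of functions on $(-\infty,z_L]$. Its solution is analytic in $E$, and its off-diagonal entries are $O(n)$.

With $Z(z_L)=1$, the matrices $Z^{\pm1}$ are tame, and $\Psi'\Psi^{-1}=\ell+\rho$. There are no further regular solutions, since $|y|^2$ is convex on $(-\infty,z_L]$ and a regular solution is therefore fixed by $y(z_L)$.

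### A.3 The threshold

We work in the basis $(a,b)$. At $E=0$,
$$\Psi'\Psi^{-1}=\operatorname{diag}(\phi'/\phi,\ \chi'/\chi),\qquad m=\operatorname{diag}(\phi'/\phi,\ \chi_-'/\chi_-).$$
Here $\chi$ and $\chi_-$ are the regular and the decaying zero modes of $H_3$. They are nodeless and independent, because $H_3>0$.

Near $E=0$, the off-diagonal entries of both matrices are $O(E)$, and the diagonal of $\Psi'\Psi^{-1}$ is even in $E$. Also $\Lambda_{aa}=-iE+O(E^2)$, so $\partial_Em_{aa}\to i$ at $E=0$ as $z\to\infty$. Therefore

$$\det(\Psi'\Psi^{-1}-m)=-E\,\partial_Em_{aa}\big|_{E=0}\,\big(\chi'/\chi-\chi_-'/\chi_-\big)+O(E^2),$$

and $F$ has a simple zero.

## Appendix B. Estimates at large energy

**Green's matrix.** We have $Gf=y(z)$, where $y$ is the square-integrable solution of (2) that vanishes at the wall and has a point source $f$ at $z$. Put
$$\mathfrak h=\int\big(|y'|^2+y^\dagger My\big)\ge0 .$$
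Testing the equation with $y$ gives $\mathfrak h-E\langle y,\sigma_3y\rangle=y(z)^\dagger f$. Its imaginary part bounds $\langle y,\sigma_3y\rangle$, and hence
$$\mathfrak h\le2\,|y(z)||f|\,|E|/\operatorname{Im}E .$$

Testing with $\sigma_3y$, and using $V\ge0$ and $n\le\frac12$, gives
$$|E|\,\|y\|^2\le\mathfrak h+C\|y\|^2+|y(z)||f| .$$
Since $|y(z)|^2\le\|y\|^2+\|y'\|^2\le\mathfrak h+C\|y\|^2$, we obtain for large $|E|$, uniformly in $z$,

$$\|G\|\le C|E|/\operatorname{Im}E .\tag{B.1}$$

**Jost solutions.** For large $E$ we have $q\approx\pm ip$, and the two vectors in (6) belonging to $p$ and $q$ become orthogonal.

Follow the ray from $R$ in the direction $-\frac23\arg p$. It lies in the sector of Appendix A.1, and $e^{-pz}$ is the most rapidly decaying of the four exponentials along it. On this ray, $e^{pz}J(p)$ therefore solves the Volterra equation with kernel $O(1/|p|)\,\|M-M_\infty\|$. So $J(p)$ and its derivative equal their free forms up to a relative error $O(1/|p|)$. The same holds for $J(q)$. The exponentials cancel in $K$ and $m$, giving

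$$\|K^{\pm1}\|\le C,\qquad \|m\|\le C|E|^{1/2}\tag{B.2}$$

at $z=R$, for all large $E$ with $\operatorname{Im}E\ge0$.

For $E=i\eta$ with large $\eta$, we have $\operatorname{Re}p=\operatorname{Re}q$, and the same Volterra argument works on the real axis. Then (B.2) holds at every $z$, with fixed constants, as soon as

$$\sqrt\eta\ge C\Big(1+\int_z^\infty\big(\|M-M_\infty\|+\|\tilde M-M_\infty\|\big)\,dz'\Big).$$

At a soft wall, this threshold is tame.

**Regular solutions.** Let $y$ be regular, let $z>w$, and take $E=i\eta$ with large $\eta$. Put $\mathfrak n=\int_w^z(|y'|^2+\eta|y|^2)$.

Multiplying (2) by $y^\dagger(1+i\sigma_3)$, integrating and taking the real part gives $\mathfrak n\le C|y(z)||y'(z)|$. The trace inequality gives $\sqrt\eta\,|y(z)|^2\le C\mathfrak n$. Testing (2) with a cut-off function of width $\eta^{-1/2}$ gives $|y'(z)|^2\le C\sqrt\eta\,\mathfrak n$. Together,

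$$C^{-1}\sqrt\eta\,|y(z)|\le|y'(z)|\le C\sqrt\eta\,|y(z)| .\tag{B.3}$$
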